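\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\convd}{\stackrel{\mathrm d}{\to}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The maximum of the Gauss sums of $k$-th powers\\ for almost all primes}
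\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $M_k(p)$ be the largest modulus of the sum $\sum_{y \bmod p}e^{2\pi\ii ay^k/p}$ over $a\not\equiv0$, where $p\equiv1\pmod k$ is prime. For $k\le p^{1/3}$ the best known bound has the classical order $k\sqrt p$, whereas Montgomery, Vaughan and Wooley conjectured a bound of order $\sqrt{kp\log p}$. We determine the size of $M_k(p)$ for a typical prime when $k$ grows with $p$. It is asymptotic to $\sqrt{2kp\log k}$ or to $\sqrt{kp\log k}$, according to the parity of $(p-1)/k$, and it has Gumbel fluctuations. This holds unconditionally for $k\le\log p/(\log\log p)^6$, and under the generalized Riemann hypothesis for $\log k=o(\sqrt{\log p})$. Under the same hypothesis, almost all primes satisfy the conjectured inequality for all $k\le\exp(\frac14\sqrt{\log p\log\log p})$ at once, and admit a power saving over the classical bound for $p^\varepsilon\le k\le p^{1/2-\varepsilon}$. No condition is placed on the factorization of $k$.

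\medskip
\noindent\textbf{Keywords:} Gauss sums, Gaussian periods, periodogram, Gumbel distribution, Hecke characters, generalized Paley graphs.

\medskip
\noindent\textbf{MSC2020:} 11L05, 11T22, 11R42, 60G70.
\end{abstract}

\section{Introduction}\label{s:intro}

The exponential sums
\[
S_k(a,p)=\sum_{y=0}^{p-1}e(ay^k/p),\qquad e(z)=e^{2\pi\ii z},
\]
govern the number of solutions of diagonal congruences, the singular series in Waring's problem and the distribution of multiplicative subgroups modulo a prime $p$. Their study began with Gauss, who evaluated them for $k=2$. They depend on $k$ only through $\gcd(k,p-1)$, so we always take $k\ge2$ and $p\equiv1\pmod k$. Most applications require a bound for
\[
M_k(p)=\max_{1\le a<p}|S_k(a,p)|.
\]
If $\chi$ is a character of order $k$ modulo $p$ and $\tau(\chi)=\sum_y\chi(y)e(y/p)$, then
\begin{equation}\label{e:dft}
S_k(a,p)=\sum_{j=1}^{k-1}\overline{\chi}^{\,j}(a)\,\tau(\chi^j).
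\end{equation}
Each term has modulus $\sqrt p$, which gives the classical estimate
\begin{equation}\label{e:classical}
M_k(p)\le(k-1)\sqrt p .
\end{equation}

For $k>p^{1/3+\varepsilon}$ much better estimates are available (see Heath-Brown and Konyagin~\cite{HBK}, Shkredov~\cite{Shk} and Bourgain, Glibichuk and Konyagin~\cite{BGK}). For $k\le p^{1/3}$, as far as we know, \eqref{e:classical} has been improved only by a constant factor. Such an improvement, for certain even $k$, is due to Montgomery, Vaughan and Wooley~\cite{MVW}. They also conjectured that
\begin{equation}\label{e:MVW}
M_k(p)\le(1+\eta)\sqrt{2kp\log(kp)},
\end{equation}
where $\eta\to0$ as $k$ and $p/k$ tend to infinity (see also \cite{HBK}). Inequality \eqref{e:MVW} follows from \eqref{e:classical} if $k\le2\log p$, and from $M_k(p)\le p$ if $k\ge p/(2\log p)$. When $k/\log p$ and $p/(k\log p)$ both tend to infinity, we know of no earlier result that gives $M_k(p)\ll\sqrt{kp\log p}$, even conditionally and for almost all primes.

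The existing distributional results keep one parameter fixed. For fixed $k$, the behavior of Gauss sums as $p$ varies is described by the work of Weil~\cite{Weil}, Heath-Brown and Patterson~\cite{HBP} and Patterson~\cite{Pat}. Duke, Garcia and Lutz~\cite{DGL} treat fixed $(p-1)/k$. Katz~\cite{Katz} and Rojas-Le\'on~\cite{RL} average over all characters of a finite field, and such an average does not see the few characters in \eqref{e:dft}.

In this paper $k$ grows and $p$ is a random prime. By \eqref{e:dft}, the values of $S_k(\cdot,p)$ form the discrete Fourier transform of the sequence $\tau(\chi^j)$. Thus $M_k(p)^2/(kp)$ is the maximum of a periodogram. For independent Gaussian data the periodogram ordinates are independent, and their maximum is asymptotically Gumbel distributed (see Fisher~\cite{Fis}). Davis and Mikosch~\cite{DM} extended this to independent non-Gaussian data by a Gaussian approximation of finitely many ordinates far in the tails. We follow this scheme, but two obstacles keep us from using their result. First, an average over primes gives access to only a limited number of moments. Second, Gauss sums of composite order are not independent, even in the limit $p\to\infty$. The Hasse--Davenport product formula ties them together, and their arguments have only $\varphi(k)/2$ degrees of freedom (Yamamoto~\cite{Yam}), which can be $o(k)$.

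We prove that the Gumbel law holds nevertheless (Theorems~\ref{t:real} and~\ref{t:complex}). The new arithmetic ingredient is a bound for the number of short multiplicative relations between Gauss sums which is uniform in the factorization of $k$ (Proposition~\ref{p:count}). Together with Weil's theorem on Jacobi sums, it yields a Gaussian approximation with small relative error (Proposition~\ref{p:gauss}). Under the generalized Riemann hypothesis we also obtain \eqref{e:MVW} for almost all primes in a range of $k$ that extends beyond every power of $\log p$ (Theorem~\ref{t:MVW}), and a power saving over \eqref{e:classical} below $p^{1/3}$ (Theorem~\ref{t:power}). These results do not prove \eqref{e:MVW} as it stands. They allow exceptional primes, they restrict $k$, and for $k>\log p$ they are conditional.

We write GRH for the Riemann hypothesis for all Hecke $L$-functions of cyclotomic fields, which includes the case of Dirichlet $L$-functions. The symbol $\mathcal G$ denotes the distribution with distribution function $\exp(-e^{-y})$. We use $\|\cdot\|$ for the Euclidean norm and $\gamma_D$ for the standard Gaussian measure on $\mathbb R^D$.

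Section~\ref{s:main} contains the limit theorems and Section~\ref{s:ext} the bounds for larger $k$. Section~\ref{s:paley} gives an application to graph spectra and Section~\ref{s:concl} discusses what remains open. The proofs are collected in Section~\ref{s:proofs}, except for the count of relations, which is self-contained and appears in the Appendix.

\section{Main results}\label{s:main}

We split the primes $p\equiv1\pmod k$ in the interval $(x,2x]$ into two sets. The set $\cP_+(x,k)$ consists of those for which $(p-1)/k$ is even, and $\cP_-(x,k)$ of those for which it is odd. The second set is empty when $k$ is odd. All limits are taken as $x\to\infty$.

\begin{assumption}\label{a:range}
The integer $k=k(x)$ tends to infinity, and one of the following holds:
\begin{itemize}
\item[(a)] $k\le\log x/(\log\log x)^6$;
\item[(b)] GRH is true and $\log k=o(\sqrt{\log x})$.
\end{itemize}
\end{assumption}

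\subsection{The real case}

If $p\in\cP_+(x,k)$, then $-1$ is a $k$-th power modulo $p$ and the sums $S_k(a,p)$ are real. There is one sum for each of the $k$ cosets of the group of $k$-th powers, and their mean square is $(k-1)p$. The natural model for $M_k(p)/\sqrt{kp}$ is therefore the largest modulus of $k$ independent standard normal variables. Half the square of this maximum converges to $\mathcal G$ after subtraction of
\[
b_k^+=\log k-\tfrac12\log(\pi\log k).
\]
Our first theorem confirms this prediction.

\begin{theorem}\label{t:real}
Let Assumption~\ref{a:range} hold and let $p$ be uniformly distributed on $\cP_+(x,k)$. Then
\[
\frac{M_k(p)^2}{2kp}-b_k^+\convd\mathcal G .
\]
\end{theorem}

\subsection{The complex case}

If $p\in\cP_-(x,k)$, then the $k$ sums form $k/2$ complex conjugate pairs. The model is now the largest modulus of $k/2$ independent standard complex normal variables, and the centering is $b_k^-=\log(k/2)$.

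\begin{theorem}\label{t:complex}
Let Assumption~\ref{a:range} hold, let $k$ be even and let $p$ be uniformly distributed on $\cP_-(x,k)$. Then
\[
\frac{M_k(p)^2}{kp}-b_k^-\convd\mathcal G .
\]
\end{theorem}

In particular, $M_k(p)\sim\sqrt{2kp\log k}$ for almost all primes of the first kind, and $M_k(p)\sim\sqrt{kp\log k}$ for almost all primes of the second kind.

\begin{remark}
The proof also describes the other large values. The number of cosets, or of conjugate pairs of cosets, at which the normalized square exceeds $b_k^\pm+y$ is asymptotically Poisson distributed with mean $e^{-y}$.
\end{remark}

\section{Extension to larger exponents}\label{s:ext}

Upper bounds need fewer moments than a limit law, so they hold in a wider range. They are consequences of the following tail estimate.

\begin{lemma}\label{l:tail}
Assume GRH. There is an absolute constant $k_0$ with the following property. If $k_0\le k\le\sqrt x/\log^3x$, if $2\le m\le k^{1/300}$ is even and if $T\ge2$, then the number of primes $p\equiv1\pmod k$ in $(x,2x]$ with $M_k(p)>T\sqrt{kp}$ is
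\[
\ll x\,(2/T)^m\bigl(m^{m/2}+k^{m/2}x^{-1/2}\log^2x\bigr).
\]
The implied constant is absolute.
\end{lemma}

The estimate is strong enough to be summed over $k$. The exceptional sets in the next two theorems therefore do not depend on $k$.

\begin{theorem}\label{t:MVW}
Assume GRH and let $A>0$. All but $O_A(x/\log^Ax)$ primes $p\in(x,2x]$ satisfy
\[
M_k(p)\le\sqrt{kp\log p}
\]
for every divisor $k$ of $p-1$ with $2\le k\le\exp\bigl(\tfrac13\sqrt{\log x\log\log x}\bigr)$. In particular, \eqref{e:MVW} holds with $\eta=0$ for all these pairs $(k,p)$.
\end{theorem}

\begin{theorem}\label{t:power}
Assume GRH, let $m\ge4$ be even and let $0<\varepsilon<1/2$. All but $O_{m,\varepsilon}(x^{1-\varepsilon})$ primes $p\in(x,2x]$ satisfy
\[
M_k(p)\le p^{\varepsilon}\bigl(k^{1/2+1/m}p^{1/2}+k^{1+1/m}p^{1/2-1/(2m)}\bigr)
\]
for every divisor $k\ge2$ of $p-1$.
\end{theorem}

\begin{example}
For $m=4$ the bound is $p^\varepsilon(k^{3/4}p^{1/2}+k^{5/4}p^{3/8})$. If $k=p^\theta$ with $0<\theta<1/2$ and $\varepsilon$ is small, this saves a power of $p$ over \eqref{e:classical}. At $\theta=1/3$ it gives $p^{19/24+\varepsilon}$ in place of $p^{5/6}$. For $k\le p^{1/m}$ the bound is $O(k^{1/2+1/m}p^{1/2+\varepsilon})$, which approaches square-root cancellation in \eqref{e:dft} as $m$ grows.
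\end{example}

\section{Eigenvalues of generalized Paley graphs}\label{s:paley}

For $p\in\cP_+(x,k)$, join two residues modulo $p$ when their difference is a nonzero $k$-th power. This generalized Paley graph is regular of degree $n=(p-1)/k$. Its nontrivial eigenvalues are the Gaussian periods $(S_k(a,p)-1)/k$ with $1\le a<p$. Let $\lambda(k,p)$ be their largest modulus. The graph is called Ramanujan if $\lambda(k,p)\le2\sqrt{n-1}$.

\begin{corollary}\label{c:paley}
In the setting of Theorem~\ref{t:real} we have $\lambda(k,p)^2/(2n)-b_k^+\convd\mathcal G$. In particular, the proportion of $p\in\cP_+(x,k)$ for which the graph is Ramanujan tends to zero.
\end{corollary}

\section{Conclusion}\label{s:concl}

For a typical prime, the largest of the sums $S_k(a,p)$ obeys the same limit law as the largest of independent Gaussian variables. The Hasse--Davenport relations can remove almost all degrees of freedom, but they leave no trace in the limit, because few of them are short.

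The restriction $\log k=o(\sqrt{\log x})$ has a single source. The maximum of $k$ nearly Gaussian variables is determined by moments of order $m$ comparable to $\log k$. Such a moment involves about $k^m$ Hecke characters, and GRH saves only $x^{1/2}$ for each of them. We do not know whether Theorems~\ref{t:real} and~\ref{t:complex} remain true when $k$ is a power of $x$.

\section{Proofs and auxiliary lemmas}\label{s:proofs}

Throughout, $k$ exceeds a sufficiently large absolute constant, $k\le\sqrt x/\log^3x$ and $L=\log k$. We fix a sign $\sigma=\pm1$, with $\sigma=1$ if $k$ is odd. We choose $p$ uniformly from $\cP_\sigma(x,k)$. Given $p$, we choose independently and uniformly a character $\chi$ of order $k$ modulo $p$ and a nonzero residue $a$. Then $\chi(-1)=\sigma$. The variables
\[
U_j=\overline\chi^{\,j}(a)\,\tau(\chi^j)/\sqrt p,\qquad j\not\equiv0\pmod k,
\]
have modulus one and satisfy $U_{-j}=\sigma^j\overline{U_j}$. By \eqref{e:dft},
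\[
M_k(p)=\sqrt p\,\max_{t\bmod k}\Bigl|\sum_{j=1}^{k-1}U_je(jt/k)\Bigr|.
\]
Let $J=\{j\in\mathbb Z:1\le j<k/2\}$. For $j\in J$ put $V_j=U_j$ if $\sigma^j=1$, and $V_j=-\ii U_j$ otherwise. Define
\[
Z_t=\frac1{\sqrt k}\sum_{j\in J\cup(-J)}U_je(jt/k),\qquad
W_t=\frac1{\sqrt k}\sum_{j\in J}\bigl(V_je(jt/k)+V_j^{-1}e(-jt/k)\bigr).
\]
The variables $W_t$ are real. If $\sigma=1$, then $W_t=Z_t$, and we set $d=1$ and $Y_t=W_t$. If $\sigma=-1$, then $W_t=\Re Z_t+\Im Z_t$ and $W_{t+k/2}=\Re Z_t-\Im Z_t$, and we set $d=2$ and $Y_t=(W_t,W_{t+k/2})$. In both cases $|Z_t|^2=\|Y_t\|^2/d$. At most the term $j=k/2$ is missing from $Z_t$, so
\begin{equation}\label{e:reduce}
\Bigl|\frac{M_k(p)}{\sqrt{kp}}-\frac1{\sqrt d}\max_{1\le t\le k/d}\|Y_t\|\Bigr|\le\frac1{\sqrt k}.
\end{equation}

Our main tool compares any fixed number of the $W_t$ with independent normal variables. The error is relative, because the events that matter have probability as small as a power of $1/k$.

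\begin{proposition}\label{p:gauss}
Let Assumption~\ref{a:range} hold.
\begin{itemize}
\item[(i)] For each fixed $H\ge1$ we have $\Prob(|W_t|>H\sqrt L)\ll k^{-H^2/8}$, uniformly in $t$.
\item[(ii)] Fix an integer $D\ge1$ and numbers $A\ge1$ and $0<h\le1$. For all large $x$ the following holds. If $t_1,\dots,t_D$ are distinct modulo $k$, if $W=(W_{t_1},\dots,W_{t_D})$, and if $Q=w+[0,h/\sqrt L)^D$ with $\|w\|\le A\sqrt L$, then
\[
e^{-3ADh}\le\frac{\Prob(W\in Q)}{\gamma_D(Q)}\le e^{3ADh}.
\]
\end{itemize}
\end{proposition}

The proposition rests on two facts about the monomials $V^\nu=\prod_{j\in J}V_j^{\nu_j}$ with $\nu\in\mathbb Z^J$. Write $|\nu|=\sum_j|\nu_j|$. Let $B(y)=y-\lfloor y\rfloor-1/2$ for $y\notin\mathbb Z$, and $B(y)=0$ for $y\in\mathbb Z$. We call $\nu$ a \emph{relation} if
\begin{equation}\label{e:relation}
\sum_{j\in J}\nu_jB(tj/k)=0\qquad\text{for all $t$ coprime to $k$}.
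\end{equation}
We call $\nu$ \emph{balanced} if $k$ divides $\sum_jj\nu_j$. Finally, let
\[
\delta=\max\{|\E V^\nu|:\ |\nu|\le k\text{ and $\nu$ is not a relation}\}.
\]

\begin{lemma}\label{l:bias}
If $\nu$ is not balanced, then $\E V^\nu=0$. Under GRH we have $\delta\ll kx^{-1/2}\log^2x$. Under condition (a) of Assumption~\ref{a:range} we have $\delta\ll\exp(-c(\log\log x)^3)$ with an absolute constant $c>0$.
\end{lemma}

\begin{proposition}\label{p:count}
For $1\le m\le k^{1/300}$, there are at most $k^{2m/5}$ relations $\nu$ with $|\nu|=m$.
\end{proposition}

Lemma~\ref{l:bias} is proved in Section~\ref{s:aux} and Proposition~\ref{p:count} in the Appendix. Under either condition of Assumption~\ref{a:range}, Lemma~\ref{l:bias} gives
\begin{equation}\label{e:delta}
\delta\le k^{-CL}\qquad\text{for each fixed $C$ and all large $x$}.
\end{equation}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorems~\ref{t:real} and~\ref{t:complex}]
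Fix $y\in\mathbb R$ and define $u>0$ by $u^2/2=b_k^\sigma+y$, so that $u\sim\sqrt{2L}$. Let $\Psi(v)=\gamma_d(\{z:\|z\|>v\})$. For $d=1$ we have $\Psi(v)\sim\sqrt{2/\pi}\,v^{-1}e^{-v^2/2}$ as $v\to\infty$, and for $d=2$ we have $\Psi(v)=e^{-v^2/2}$. Hence, for fixed $s$,
\begin{equation}\label{e:Psi}
\frac kd\,\Psi(u)\to e^{-y}\qquad\text{and}\qquad\frac{\Psi(u+s/\sqrt L)}{\Psi(u)}\to e^{-\sqrt2\,s}.
\end{equation}

Fix $r\ge1$. We claim that, uniformly over distinct $t_1,\dots,t_r\in\{1,\dots,k/d\}$,
\begin{equation}\label{e:joint}
\Prob\bigl(\|Y_{t_i}\|>u\text{ for }i=1,\dots,r\bigr)=(1+o(1))\Psi(u)^r.
\end{equation}
The vector $W=(Y_{t_1},\dots,Y_{t_r})$ consists of $D=dr$ variables $W_t$ with distinct indices. Let $\Omega(v)$ be the set of points of $(\mathbb R^d)^r$ all of whose $r$ blocks have norm greater than $v$. Then $\gamma_D(\Omega(v))=\Psi(v)^r$, and the left side of \eqref{e:joint} is $\Prob(W\in\Omega(u))$.

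Put $A=\sqrt{32D(r+1)}$, fix $0<h\le1$ and tile $\mathbb R^D$ by cubes $w+[0,h/\sqrt L)^D$. On a cube with $\|w\|>A\sqrt L$, some coordinate exceeds $A\sqrt L/(2\sqrt D)$ in modulus. By Proposition~\ref{p:gauss}(i), these cubes have total probability $O(k^{-r-1})$ under the law of $W$. The same is true under $\gamma_D$. Proposition~\ref{p:gauss}(ii) applies to all other cubes. A cube that meets $\Omega(v)$ is contained in $\Omega(v-2h/\sqrt L)$. Using this with $v=u$ and with $v=u+2h/\sqrt L$, we get
\begin{align*}
\Prob(W\in\Omega(u))&\le e^{3ADh}\,\Psi(u-2h/\sqrt L)^r+O(k^{-r-1}),\\
\Prob(W\in\Omega(u))&\ge e^{-3ADh}\,\Psi(u+2h/\sqrt L)^r-O(k^{-r-1}).
\end{align*}
In view of \eqref{e:Psi}, letting $x\to\infty$ and then $h\to0$ proves \eqref{e:joint}.

By \eqref{e:Psi} and \eqref{e:joint}, the $r$-th factorial moment of $\#\{1\le t\le k/d:\|Y_t\|>u\}$ tends to $e^{-ry}$ for every $r$. This count therefore converges to the Poisson law with mean $e^{-y}$, and it vanishes with probability tending to $\exp(-e^{-y})$. Thus $\max_t\|Y_t\|^2/2-b_k^\sigma\convd\mathcal G$. In particular $\max_t\|Y_t\|=O_P(\sqrt L)$, and \eqref{e:reduce} gives
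\[
\frac{d\,M_k(p)^2}{2kp}=\frac12\max_t\|Y_t\|^2+o_P(1).
\]
The cases $d=1$ and $d=2$ are the two theorems.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:paley}]
We have $|k\lambda(k,p)-M_k(p)|\le1$, and $M_k(p)^2=O_P(kpL)$ by Theorem~\ref{t:real}. Hence
\[
\frac{\lambda(k,p)^2}{2n}=\frac{(M_k(p)+O(1))^2}{2k(p-1)}=\frac{M_k(p)^2}{2kp}+o_P(1).
\]
For a Ramanujan graph the left side is less than $2$, while $b_k^+\to\infty$.
\end{proof}

\subsection{Gaussian approximation}

Let $\mathcal A$ be the Banach algebra of series $f(v)=\sum_{\nu\in\mathbb Z^J}f_\nu v^\nu$ with norm $\sum_\nu|f_\nu|<\infty$. We regard $W_t$ also as an element of $\mathcal A$, of norm at most $\sqrt k$. Let $\mathcal R$ be the set of relations with $|\nu|\le k^{1/300}$, including $\nu=0$, and put
\[
\cL f=\sum_{\nu\in\mathcal R}f_\nu\E V^\nu .
\]
This is a bounded linear functional on $\mathcal A$. If $f_\nu=0$ for $|\nu|>k^{1/300}$, then the definition of $\delta$ and the first assertion of Lemma~\ref{l:bias} give
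\begin{equation}\label{e:EL}
|\E f(V)-\cL f|\le\delta\sum_{\nu\text{ balanced}}|f_\nu| .
\end{equation}

\begin{lemma}\label{l:L}
Let $F=\sum_{j\in J}(\alpha_jv_j+\beta_jv_j^{-1})$ have complex coefficients of modulus at most $k^{-9/20}$. Then
\[
\cL e^F=\bigl(1+O(k^{-1/20})\bigr)\exp\Bigl(\sum_{j\in J}\alpha_j\beta_j\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\rho=k^{-9/20}$ and write $\exp(\alpha_jv_j+\beta_jv_j^{-1})=\sum_{n\in\mathbb Z}c_{j,n}v_j^n$. For $n\ge0$,
\[
c_{j,n}=\alpha_j^n\sum_{l\ge0}\frac{(\alpha_j\beta_j)^l}{l!\,(l+n)!},
\]
and $c_{j,-n}$ is obtained by exchanging $\alpha_j$ and $\beta_j$. It follows that $c_{j,0}=\exp(\alpha_j\beta_j+O(\rho^4))$ and $|c_{j,n}/c_{j,0}|\le(2\rho)^{|n|}$. The coefficient of $v^\nu$ in $e^F$ is $\prod_jc_{j,\nu_j}$. Since $|\E V^\nu|\le1$, Proposition~\ref{p:count} yields
\[
\Bigl|\frac{\cL e^F}{\prod_jc_{j,0}}-1\Bigr|\le\sum_{\nu\in\mathcal R\setminus\{0\}}(2\rho)^{|\nu|}\le\sum_{m\ge1}(2\rho k^{2/5})^m\ll k^{-1/20}.
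\]
Finally, $\prod_jc_{j,0}=\exp(\sum_j\alpha_j\beta_j+O(k^{-4/5}))$.
\end{proof}

\begin{lemma}\label{l:moments}
For even $m$ with $2\le m\le k^{1/300}$ and every $t$, we have $\E W_t^m\le6m^{m/2}+\delta k^{m/2-1}$.
\end{lemma}

\begin{proof}
The function $z\mapsto\cL e^{zW_t}=\sum_lz^l\cL(W_t^l)/l!$ is entire. By Lemma~\ref{l:L} and $|J|\le k/2$, its modulus on the circle $|z|=\sqrt m$ is at most $2e^{m/2}$. Cauchy's inequality and $m!\le e\sqrt m\,(m/e)^m$ give
\[
|\cL(W_t^m)|\le2\,m!\,(e/m)^{m/2}\le6m^{m/2}.
\]
Now expand $W_t^m$ as a sum over $m$-tuples from $J\cup(-J)$. Each tuple has a coefficient of modulus $k^{-m/2}$, and at most $k^{m-1}$ tuples have a sum divisible by $k$. The claim follows from \eqref{e:EL}.
\end{proof}

We have no control over very large values of $W_t$, so we compute the Laplace transform outside a small exceptional event by truncating the exponential series. This device is familiar from the value distribution of the zeta function (see Radziwi\l\l~\cite{Rad} and Lamzouri, Lester and Radziwi\l\l~\cite{LLR}). For $z,z'\in\mathbb C^D$ we write $z\cdot z'=\sum_iz_iz_i'$.

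\begin{lemma}\label{l:laplace}
Let Assumption~\ref{a:range} hold. Then Proposition~\ref{p:gauss}(i) is true. Moreover, for fixed $D\ge1$ and $A\ge1$ there is a constant $H$ such that the event $G=\{\max_i|W_{t_i}|\le H\sqrt L\}$ satisfies $\Prob(G^c)\ll k^{-A^2}$ and
\[
\E\bigl[1_Ge^{z\cdot W}\bigr]=(1+o(1))\,e^{z\cdot z/2}.
\]
Both estimates are uniform over distinct $t_1,\dots,t_D$ modulo $k$ and over $z\in\mathbb C^D$ with $\|z\|\le A\sqrt L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:moments} and \eqref{e:delta}, for each fixed $C$ and all large $x$,
\begin{equation}\label{e:mom}
\E W_t^m\le7m^{m/2}\qquad\text{for even }m\le CL.
\end{equation}
Take the even $m$ with $H^2L/e^2-2<m\le H^2L/e^2$. Markov's inequality gives $\Prob(|W_t|>H\sqrt L)\le7e^{-m}\ll k^{-H^2/8}$. This is Proposition~\ref{p:gauss}(i), and it implies $\Prob(G^c)\ll k^{-H^2/8}$.

Let $F=z\cdot W$. Its coefficients are
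\[
\alpha_j=k^{-1/2}\sum_iz_ie(jt_i/k)\qquad\text{and}\qquad\beta_j=\alpha_{-j}.
\]
Orthogonality gives $\sum_{j\bmod k}\alpha_j\alpha_{-j}=z\cdot z$. Hence $\sum_{j\in J}\alpha_j\beta_j=z\cdot z/2+O(L/k)$. By Lemma~\ref{l:L},
\begin{equation}\label{e:LF}
\cL e^{\zeta F}=(1+o(1))\,e^{\zeta^2z\cdot z/2}\qquad\text{uniformly for }\zeta\in\mathbb C,\ |\zeta|\le2.
\end{equation}

Let $m=\lceil CL\rceil$, where $C$ will be chosen below, and put $P(F)=\sum_{l<m}F^l/l!$. We pass from $\E[1_Ge^F]$ to $\cL e^F$ in four steps.

First, on $G$ we have $|F|\le AH\sqrt D\,L$. Since $\sum_{l\ge m}y^l/l!\le2^{-m}e^{2y}$ for $y\ge0$,
\begin{equation}\label{e:s1}
\bigl|\E[1_Ge^F]-\E[1_GP(F)]\bigr|\le2^{-m}k^{2AH\sqrt D}.
\end{equation}

Second, \eqref{e:mom} and Minkowski's inequality give $(\E|F|^{2l})^{1/2}\le\sqrt7\,(2lA^2DL)^{l/2}$ for $1\le l<m$. Using $l^l\le e^ll!$ and the Cauchy--Schwarz inequality, we get
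\[
(\E|P(F)|^2)^{1/2}\le\sqrt7\sum_{l\ge0}\frac{(2eA^2DL)^{l/2}}{\sqrt{l!}}\le\sqrt{14}\,e^{2eA^2DL}\le4k^{6A^2D}.
\]
This bound does not depend on $H$ or $C$. Therefore
\begin{equation}\label{e:s2}
\bigl|\E[1_GP(F)]-\E P(F)\bigr|\ll k^{6A^2D-H^2/16}.
\end{equation}

Third, the norm of $F$ in $\mathcal A$ is at most $A\sqrt{DLk}\le k$. By \eqref{e:EL},
\begin{equation}\label{e:s3}
|\E P(F)-\cL P(F)|\le e\,\delta k^m .
\end{equation}

Fourth, the entire function in \eqref{e:LF} is $O(k^{2A^2})$ on $|\zeta|=2$. Cauchy's inequality gives
\begin{equation}\label{e:s4}
|\cL P(F)-\cL e^F|\ll2^{-m}k^{2A^2}.
\end{equation}

Choose $H$ with $H^2/16\ge6A^2D+A^2$. Then choose $C$ so large that \eqref{e:s1} and \eqref{e:s4} are $O(k^{-A^2})$. By \eqref{e:delta}, the same holds for \eqref{e:s3}. Thus $\E[1_Ge^F]=\cL e^F+O(k^{-A^2})$. Since $|e^{z\cdot z/2}|\ge k^{-A^2/2}$, the lemma follows from \eqref{e:LF} with $\zeta=1$.
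\end{proof}

It remains to invert the Laplace transform. We use exponential tilting and test functions with compactly supported Fourier transform, as in the local limit theorem of Stone~\cite{Sto}.

\begin{proof}[Proof of Proposition~\ref{p:gauss}(ii)]
Let $\varepsilon>0$. There are continuous integrable functions $f_-\le1_{[0,h)^D}\le f_+$ with compactly supported Fourier transforms and with $|\int f_\pm-h^D|\le\varepsilon h^D$. For $D=1$ these are Selberg's functions $g_\pm$ (see Vaaler~\cite{Vaa}). For general $D$, starting from sufficiently accurate $g_\pm$, take
\[
f_+(y)=\prod_ig_+(y_i),\qquad f_-(y)=f_+(y)-\sum_i(g_+-g_-)(y_i)\prod_{l\ne i}g_+(y_l).
\]
Let $f$ be either function. Write $f(y)=\int\hat f(\xi)e^{\ii\xi\cdot y}d\xi$. Then $\hat f$ is continuous, $\hat f(0)=(2\pi)^{-D}\int f$, and $\hat f$ vanishes outside a ball of some radius $A'$, common to $f_+$ and $f_-$.

Apply Lemma~\ref{l:laplace} with $A+A'$ in place of $A$, at the points $z=w+\ii\sqrt L\,\xi$. Uniformly in $w$ and $t_1,\dots,t_D$,
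\begin{align*}
\E\Bigl[1_G\,e^{w\cdot W-\|w\|^2/2}f\bigl(\sqrt L(W-w)\bigr)\Bigr]
&=\int\hat f(\xi)\,(1+o(1))\,e^{-L\|\xi\|^2/2}\,d\xi\\
&=(2\pi L)^{-D/2}\Bigl(\int f+o(1)\Bigr).
\end{align*}
For $y\in Q$ we have $w\cdot y-\|w\|^2/2=\|w\|^2/2+w\cdot(y-w)$ and $|w\cdot(y-w)|\le ADh$. Put $\Pi=h^D(2\pi L)^{-D/2}e^{-\|w\|^2/2}$. Using both $f_-$ and $f_+$, we obtain
\[
(1-\varepsilon-o(1))e^{-ADh}\le\frac{\Prob(G\cap\{W\in Q\})}{\Pi}\le(1+\varepsilon+o(1))e^{ADh}.
\]
Also $\Prob(G^c)\ll k^{-A^2}=o(\Pi)$. Integrating the Gaussian density over $Q$ shows that $\gamma_D(Q)/\Pi$ lies between $(1-o(1))e^{-ADh}$ and $e^{ADh}$. The assertion follows once $\varepsilon$ is small enough in terms of $h$.
\end{proof}

\subsection{Larger exponents}

\begin{proof}[Proof of Lemma~\ref{l:tail}]
We treat each sign $\sigma$ separately. If $M_k(p)>T\sqrt{kp}$, then \eqref{e:reduce} gives $\max_t|W_t|>T-1\ge T/2$. By Lemmas~\ref{l:bias} and~\ref{l:moments}, this has probability at most
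\[
k\,(2/T)^m\max_t\E W_t^m\ll k\,(2/T)^m\bigl(m^{m/2}+k^{m/2}x^{-1/2}\log^2x\bigr).
\]
Multiply by $\#\cP_\sigma(x,k)\le2x/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:MVW}]
We may assume that $A$ is an integer and that $x$ is large. For $k\le\log x$ the bound follows from \eqref{e:classical}. Put $\ell=\log\log x$, and let $k>\log x$ with $L\le\frac13\sqrt{\ell\log x}$. We use Lemma~\ref{l:tail} with
\[
T=\sqrt{\log x}\qquad\text{and}\qquad m=2\lceil3L/\ell\rceil+4A.
\]
Then $m\le k^{1/300}$ and $4m\le\sqrt{\log x}$. Moreover,
\[
k^{m/2}\le k^{2A+1}e^{3L^2/\ell}\le k^{2A+1}x^{1/3}\le x^{1/2}/\log^2x .
\]
The number of exceptional primes for this $k$ is therefore
\[
\ll x\,(4m/\log x)^{m/2}\le x(\log x)^{-m/4}\le xk^{-3/2}(\log x)^{-A}.
\]
Summing over $k$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
Let $x$ be large. If $k\le x^\varepsilon$ or $k>\sqrt x/\log^3x$, then the bound follows from \eqref{e:classical}. For the other $k$ we use Lemma~\ref{l:tail} with
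\[
T=x^{\varepsilon/2}k^{1/m}\bigl(1+k^{1/2}x^{-1/(2m)}\bigr).
\]
The quantity $T\sqrt{kp}$ does not exceed the asserted bound, and $T^m\ge x^{2\varepsilon}k(1+k^{m/2}x^{-1/2})$. So there are $O_m(k^{-1}x^{1-2\varepsilon}\log^2x)$ exceptional primes for each $k$, and $O_{m,\varepsilon}(x^{1-\varepsilon})$ in total.
\end{proof}

\subsection{Auxiliary results on Hecke characters}\label{s:aux}

Let $K=\mathbb Q(e(1/k))$. For a prime ideal $\fp\nmid k$ of $K$, let $\chi_\fp$ be the $k$-th power residue character of the residue field. If $p\equiv1\pmod k$, then $\fp\mapsto\chi_\fp$ is a bijection between the primes above $p$ and the characters of order $k$ modulo $p$.

We use the following theorem of Weil~\cite{Weil}, stated in unitary normalization. Let $\mathbf b=(b_1,\dots,b_m)$ be nonzero residues modulo $k$ with sum zero. Then
\[
\psi_{\mathbf b}(\fp)=\prod_{i=1}^m\frac{-\tau(\chi_\fp^{b_i})}{\sqrt{\Nm\fp}}
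\]
defines a Hecke character of $K$ whose conductor divides $k^2$. Its components at the complex places are $z\mapsto(z/|z|)^{n}$. Up to sign, the integers $n$ are the numbers $2\sum_iB(tb_i/k)$, where $t$ runs through $(\mathbb Z/k\mathbb Z)^\times/\{\pm1\}$.

\begin{lemma}\label{l:hecke}
Suppose that $m\le k+2$ and that $\sum_iB(tb_i/k)\ne0$ for some $t$ coprime to $k$. Let $2\le T\le x$. Then
\[
\sum_{\substack{x<p\le2x\\ p\equiv1\ (\mathrm{mod}\ k)}}\ \sum_{\fp\mid p}\psi_{\mathbf b}(\fp)\ll k\,(x^{\beta}+x/T)\log x,
\]
where $\beta=1-c/(k\log(kT))$ with an absolute constant $c>0$. Under GRH one may take $\beta=1/2$.
\end{lemma}

\begin{proof}
This is the usual proof of the prime ideal theorem, and we only track the dependence on $k$. Let $\psi$ be the primitive character inducing $\psi_{\mathbf b}$, and let $\psi_2$ be the one inducing its square. Both have some $n\neq0$, so their $L$-functions are entire. These two functions and $\zeta_K$ have degree $\varphi(k)$ over $\mathbb Q$, conductor at most $k^{3\varphi(k)}$, and nonnegative shifts of size $O(k)$ in their gamma factors. Up to height $2T$, the logarithms of their analytic conductors are therefore $O(\Delta)$, where $\Delta=k\log(kT)$.

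Let $\rho$ be a nontrivial zero of $L(s,\psi)$ with $\gamma=\Im\rho\in[-T,T]$, and let $1<s\le2$. We combine the inequality $3+4\cos\theta+\cos2\theta\ge0$ with the Hadamard factorization (Iwaniec and Kowalski~\cite[Theorem~5.6]{IK}), discarding all other zeros by positivity. This gives
\[
0\le-3\frac{\zeta_K'}{\zeta_K}(s)-4\Re\frac{L'}{L}(s+\ii\gamma,\psi)-\Re\frac{L'}{L}(s+2\ii\gamma,\psi_2)\le\frac3{s-1}-\frac4{s-\Re\rho}+C\Delta
\]
with an absolute $C\ge1$. The choice $s=1+1/(2C\Delta)$ yields $\Re\rho\le1-1/(14C\Delta)$. So $\Re\rho\le\beta$ in both cases of the lemma.

For $x\le y\le2x$, the truncated explicit formula \cite[(5.53)]{IK} reads
\[
\sum_{\Nm\fp^l\le y}\psi(\fp)^l\log\Nm\fp=-\sum_{|\Im\rho|\le T}\frac{y^\rho-1}{\rho}+O\Bigl(\frac{kx\log^2x}{T}\Bigr).
\]
Each unit interval of heights up to $T$ contains $O(\Delta)$ zeros \cite[Proposition~5.7]{IK}, and $|(y^\rho-1)/\rho|\ll x^\beta\min(\log x,1/|\rho|)$. The sum over zeros is thus $O(kx^\beta\log^2x)$. The terms on the left in which $\Nm\fp^l$ is not a prime contribute $O(k\sqrt x)$. The remaining terms with norm greater than $x$ are exactly those with $l=1$ and $\fp\mid p$, where $p\equiv1\pmod k$. Partial summation removes the logarithmic weight.
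\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bias}]
Up to a deterministic factor of modulus one,
\[
V^\nu=\overline\chi(a)^{\sum_jj\nu_j}\prod_{j\in J}\bigl(\tau(\chi^j)/\sqrt p\bigr)^{\nu_j}.
\]
If $\nu$ is not balanced, then the average over $a$ vanishes.

Now let $\nu$ be balanced, not a relation, and with $|\nu|\le k$. Let $\mathbf b$ consist of $|\nu_j|$ copies of $\operatorname{sgn}(\nu_j)j$ for each $j\in J$. Since $(\tau(\chi^j)/\sqrt p)^{-1}=\sigma^j\tau(\chi^{-j})/\sqrt p$, the variable $V^\nu$ equals $\psi_{\mathbf b}(\fp)$ up to a deterministic factor of modulus one, where $\chi=\chi_\fp$.

Let $\mathbf b'$ be $\mathbf b$ with the entries $1$ and $-1$ appended. Then $\psi_{\mathbf b'}(\fp)=\chi_\fp(-1)\psi_{\mathbf b}(\fp)$. The factor $(1+\sigma\chi_\fp(-1))/2$ detects the condition $p\in\cP_\sigma(x,k)$. Hence
\[
|\E V^\nu|=\frac1{2\varphi(k)\,\#\cP_\sigma(x,k)}\ \Bigl|\sum_{\substack{x<p\le2x\\ p\equiv1\ (\mathrm{mod}\ k)}}\ \sum_{\fp\mid p}\bigl(\psi_{\mathbf b}(\fp)+\sigma\psi_{\mathbf b'}(\fp)\bigr)\Bigr|.
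\]
The function $B$ is odd and \eqref{e:relation} fails, so Lemma~\ref{l:hecke} applies to both $\mathbf b$ and $\mathbf b'$.

The set $\cP_\sigma(x,k)$ consists of the primes of $(x,2x]$ in one reduced class modulo $2k$. Therefore $\varphi(k)\,\#\cP_\sigma(x,k)\gg x/\log x$. Under condition (a) this follows from the Siegel--Walfisz theorem, and under GRH it holds for all $k\le\sqrt x/\log^3x$. We conclude that
\[
\delta\ll k\,(x^{\beta-1}+1/T)\log^2x .
\]
Under GRH take $T=\sqrt x$. Under condition (a) take $T=\exp((\log\log x)^3)$, for which $(1-\beta)\log x\gg(\log\log x)^3$.
\end{proof}

\appendix
\section*{Appendix}

\section{The number of short relations}

Condition \eqref{e:relation} also describes the Hodge classes on Fermat varieties, and its solutions have been studied in that context by Shioda~\cite{Shi} and Aoki~\cite{Aok}. We need no classification, only an upper bound that is uniform in the length $m$ and saves a power over $k^{m/2}$. For even $k$, the identity $B(y)+B(y+1/2)=B(2y)$ produces $\gg k$ relations of length three. The proof shows that, apart from points of small order, the support of a relation always falls into clusters of at least three points.

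\begin{proof}[Proof of Proposition~\ref{p:count}]
Let $\Gamma=\frac1k\mathbb Z/\mathbb Z$, let $q(y)$ be the order of $y\in\Gamma$, and put $R=\lfloor k^{1/100}\rfloor$. Let $\nu$ be a relation with $|\nu|=m$. Extend it to an odd function on $\Gamma$ by $\nu(\pm j/k)=\pm\nu_j$ for $j\in J$, with the value zero elsewhere. Write $\operatorname{Av}_t$ for the average over $t\in(\mathbb Z/k\mathbb Z)^\times$. The formula for Ramanujan sums gives
\[
c(y):=\operatorname{Av}_te(ty)=\frac{\mu(q(y))}{\varphi(q(y))}.
\]
We will use the bound $q/\varphi(q)\ll L$ for $q\le k$.

\medskip
\emph{Step 1: an approximate equation.} Let $\langle y\rangle$ be the distance from $y$ to $\mathbb Z$. The Fourier expansion of $B$ gives
\[
B(y)=-\sum_{n=1}^R\frac{\sin(2\pi ny)}{\pi n}+O\Bigl(\min\Bigl\{1,\frac1{R\langle y\rangle}\Bigr\}\Bigr).
\]
Since $\nu$ is odd, \eqref{e:relation} implies, for every unit $t$,
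\begin{equation}\label{e:fourier}
\sum_{y\in\Gamma}\nu(y)\sum_{n=1}^R\frac{e(nty)}n\ll\sum_{y\in\Gamma}|\nu(y)|\min\Bigl\{1,\frac1{R\langle ty\rangle}\Bigr\}.
\end{equation}
For $y\ne0$, the point $ty$ is uniformly distributed over the $\varphi(q(y))$ points of order $q(y)$. At most $2q(y)R^{-1/2}$ of them lie within $R^{-1/2}$ of zero. So the minimum in \eqref{e:fourier} has average $O(LR^{-1/2})$.

Multiply \eqref{e:fourier} by $e(-tz)$, where $z\in\Gamma$, and average over $t$. Then $e(nty)$ is replaced by $c(ny-z)$. The terms with $q(ny-z)>R$ contribute $O(mL^2/R)$. The total error is $O(mL^2R^{-1/2})=O(L^2k^{-1/600})$. Pairing $y$ with $-y$, we obtain
\begin{equation}\label{e:key}
\Bigl|\sum_{\{\pm y\}}\ \sum_{\substack{1\le|n|\le R\\ q(ny-z)\le R}}\frac{\nu(y)\,c(ny-z)}n\Bigr|<\frac12\qquad\text{for all }z\in\Gamma .
\end{equation}
The outer sum runs over the classes $\{\pm y\}$ in the support of $\nu$, and its terms do not depend on the choice of representative.

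\medskip
\emph{Step 2: clusters.} Call two distinct classes $\{\pm y\}$ and $\{\pm y'\}$ \emph{adjacent} if $q(ny-n'y')\le R$ for some integers with $1\le|n|,|n'|\le R$. There are at most $R^2$ points of order at most $R$, and an equation $n'y'=w$ has at most $R$ solutions. Hence each class has at most $4R^5$ neighbors. Call a class \emph{small} if $q(y)\le2R^3$. There are at most $4R^6$ small classes.

If $y$ is not small, then for any $z$ at most one $n$ with $|n|\le R$ satisfies $q(ny-z)\le R$. Indeed, two such values $n\ne n'$ would give $q((n-n')y)\le R^2$ and so $q(y)\le2R^3$.

We claim that every connected component of the support of $\nu$ contains a small class or has at least three classes. Suppose that some component violates this. Let $\{\pm y\}$ be a class in it with $|\nu(y)|$ maximal. When $z=y$ or $z=2y$, only classes of this component contribute to \eqref{e:key}, and each contributes at most one term.

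Take $z=y$. The class $\{\pm y\}$ contributes $\nu(y)$, from $n=1$. Since $|\nu(y)|\ge1$, there must be a second class $\{\pm y'\}$ and an integer $n$ with
\[
|\nu(y)+\nu(y')\,c(ny'-y)/n|<1/2 .
\]
As $|\nu(y')|\le|\nu(y)|$, this forces $|c(ny'-y)/n|>1/2$. Therefore $n=\pm1$ and $q(ny'-y)\le2$. Changing the sign of $y'$ if necessary, we may take $n=1$. The two classes are distinct, so $y'=y+1/2$ and $c(y'-y)=-1$. Since $\nu$ is integer valued, $\nu(y')=\nu(y)$.

Now take $z=2y=2y'$. Each of the two classes contributes $\nu(y)/2$, from $n=2$. The sum in \eqref{e:key} is then $\nu(y)$, a contradiction. This proves the claim.

\medskip
\emph{Step 3: counting.} Suppose that the support has $s\le m$ classes. List them component by component. Start each component with a small class if it has one, and order it so that every later class is adjacent to an earlier one. By Step~2, at most $s/3$ entries start a component and are not small. Their positions can be chosen in at most $2^s$ ways, and each has at most $k$ possible values. Every other entry is small or adjacent to an earlier entry. It has at most $4R^6+4sR^5\le8R^6$ possible values, because $s\le R$. So there are at most $(16R^6k^{1/3})^s$ possible supports with $s$ classes.

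A given support carries at most $4^m$ vectors with $|\nu|=m$, since there are at most $2^m$ choices for the absolute values and at most $2^m$ for the signs. The number of relations with $|\nu|=m$ is therefore at most
\[
m\,4^m(16R^6k^{1/3})^m\le\bigl(128\,k^{1/3+3/50}\bigr)^m .
\]
Since $1/3+3/50<2/5$, this is at most $k^{2m/5}$ when $k$ exceeds an absolute constant.
\end{proof}

\end{document}
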